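\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\m{\mathbf m}
\def\Cut{\mathrm{Cut}_o}
\def\tc{t_{\mathrm{cut}}}
\def\tj{t_{\mathrm{conj}}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Conjugate times and the cut locus of free $2$-step groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Rizzi and Serres asked whether the cut locus of the free step-two group $N_{k,2}$ is an explicit semi-algebraic set $C_k$. We study this question for every $k$ by means of Hermitian variations and Loewner matrices. We show that each geodesic other than a line meets $C_k$, at a first time $t_*$, and that its first conjugate time lies between $t_*/2$ and $t_*$. The conjecture is equivalent to this statement with $1/2$ replaced by $1$. We also determine the distance and all shortest geodesics to the points $(x,Y)$ with $Yx=0$. As an application, in every rank we prove the conjecture near the nondegenerate points of this set, and hence for a non-empty open set of geodesics. The full conjecture is not proved here.

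\section{Introduction}

The geodesics of the free step-two Carnot group $N_{k,2}$ have been known since the work of Gaveau \cite{G77} and Brockett \cite{B82}. It is much harder to decide when they stop being shortest. For $k=3$ the cut locus was found by Myasnichenko \cite{My02} and by Montanari and Morbidelli \cite{MM17}. The latter suggested that in every rank it is
\[
\Sigma_k:=\{(x,Y);\ Y\ne0,\ Yx=0\}.
\]
Rizzi and Serres \cite{RS17} disproved this for $k\ge4$. They exhibited a set of cut points $C_k\supsetneq\Sigma_k$ of codimension $2$, and asked whether it is the whole cut locus. We refer to a positive answer as the Rizzi--Serres conjecture.

Let us recall what is known in higher rank. For $k=4$, an equation for the conjugate points and upper estimates of the cut time are given in \cite{MM25}. For general $k$, the distance to the center is classical (cf. \cite{B82}, \cite{RS17}). Li \cite{Li21} proved, on any step-two group, that a geodesic is shortest as long as its frequencies stay below the first pole of $s\cot s$. On $N_{k,2}$ this lower bound for the cut time can be too small by a factor $\lfloor k/2\rfloor$. Li and Zhang \cite{LZ21a}, \cite{LZ21b} treated the groups on which that bound is essentially optimal, and announced an inf-sup formula for the distance in general. That formula does not locate the cut points of $N_{k,2}$.

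Our starting point is the idea of \cite{Li21}. There the skew-symmetric covector is regarded as a Hermitian matrix, the function $-s\cot s$ is expanded in the resolvents $(1-s/n\pi)^{-1}$, and Loewner's theorem gives concavity before the first pole. We keep the Hermitian point of view and the expansion, but we work beyond the poles. After complexification the second variation splits into a symmetric and an antisymmetric part. The symmetric part degenerates exactly on $C_k$, and it controls the antisymmetric part after the time is doubled. This gives bounds for the conjugate time which do not depend on $k$. On $\Sigma_k$ the relevant Hessian is a diagonal matrix minus a Loewner matrix with nonnegative entries, and an identity for the poles of the cotangent shows that it is positive. This determines the distance on $\Sigma_k$ and the cut locus nearby.

Some standard tools are used as well: the covering argument that is customary in the study of cut loci (cf. \cite{My02}, \cite{ABB20}), the trace inequality behind Brockett's formula, the orthogonal basis attached to a rank-one perturbation, and Schur's test.

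The results are stated in Section \ref{s2}. Hermitian variations are studied in Section \ref{s3}. Sections \ref{s4} and \ref{s5} deal with conjugate times. The distance on $\Sigma_k$ is computed in Section \ref{s6} and applied to the cut locus in Section \ref{s7}.

\section{Notations and statement of results}\label{s2}

Let $k\ge2$, $N_{k,2}=\R^k\times\mathfrak{so}(k)$, $o=(0,0)$ and $a\wedge b=ab^T-ba^T$. The horizontal curve from $o$ with control $u\in L^2$ is $\gamma=(x(\cdot),Y(\cdot))$, where
\[
x(s)=\int_0^su,\qquad Y(s)=\frac12\int_0^sx\wedge u.
\]
The squared distance $d(g)^2$ is the minimum of the energy $\int_0^1|u|^2$ among the curves with $\gamma(1)=g$. The group $\mathrm O(k)$ acts isometrically by $(x,Y)\mapsto(Ox,OYO^T)$. We call $(x,Y)$ \emph{cyclic} if $x,Yx,Y^2x,\dots$ span $\R^k$, that is, if no eigenvector of $Y$ in $\C^k$ is orthogonal to $x$.

\subsection{Geodesics and the set $C_k$}

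We use the following facts, for which we refer to \cite{RS17} and \cite[Chapter 8]{ABB20}.

\begin{enumerate}[(I)]
\item Every curve of minimal energy is a \emph{geodesic}, meaning that
\[
u(s)=e^{2s\Theta}\zeta,\qquad \zeta\in\R^k,\ \Theta\in\mathfrak{so}(k).
\]
Its cut time $\tc$ is the supremum of the $t$ such that $\gamma|_{[0,t]}$ is shortest. The cut locus $\Cut$ is the set of all points $\gamma(\tc)$ with $\tc<\infty$.

\item The Rizzi--Serres set is (cf. the normal forms in \cite[\S3]{RS17})
\[
C_k=\{(x,Y);\ \exists\,y\in\C^k\setminus\{0\},\ \exists\,\lambda\ne0,\ Yy=\lambda y,\ y\perp x\}.
\]
One has $C_k\subset\Cut$, and no geodesic is shortest beyond a point of $C_k$. Thus
\[
\tc\le t_*:=\inf\{t>0;\ \gamma(t)\in C_k\}.
\]

\item We call a geodesic \emph{full} if the values of $u$ span $\R^k$. The endpoint map is then a submersion at $u$. Any geodesic which is not a line is full in a subgroup $N_{k',2}$ with $2\le k'\le k$. Passing to this subgroup changes neither $\tc$ nor $t_*$, because orthogonal projection does not increase length.

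\item The second variation of a full geodesic on $[0,t]$ is
\begin{equation}\label{Q}
Q_t(w)=\int_0^t\big(|\dot w|^2-2\langle\Theta w,\dot w\rangle\big)\,ds,\qquad
w\in H_0^1([0,t];\R^k),\quad \int_0^tw\wedge u=0 .
\end{equation}
The time $t$ is \emph{conjugate} if this form has a nontrivial kernel. The first conjugate time satisfies $\tc\le\tj$. If a smooth family of geodesics through $\gamma$ has an endpoint which is stationary at $\gamma$, then the derivative $w$ of $x(\cdot)$ along the family lies in this kernel.
\end{enumerate}

\subsection{Conjugate times}

Let $\vartheta_1$ be the solution of $\tan s=s$ in $(\pi,3\pi/2)$, and let $\|\Theta\|$ be the operator norm.

\begin{theo}\label{T1}
Every full geodesic of $N_{k,2}$ has the following properties.
\begin{enumerate}[(1)]
\item $\pi\le t_*\|\Theta\|\le k\pi$. In particular, the geodesic meets $C_k$.
\item $\frac12t_*\le\tj\le t_*$.
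\item If $t_*\|\Theta\|\le\vartheta_1$, then $\tj=t_*$.
\end{enumerate}
\end{theo}

The constant $\frac12$ is the only gap between (2) and the conjecture.

\begin{theo}\label{T2}
The equality $\Cut=C_k$ holds in $N_{k,2}$ if and only if $\tj=t_*$ for every full geodesic of $N_{k',2}$, $2\le k'\le k$.
\end{theo}

\subsection{The distance on $\Sigma_k$ and the cut locus near it}

Let $\mathcal O$ be the set of sequences $v=(v_n)_{n\ge1}$ with $v_n>0$ and $\sum(1-v_n)^2<\infty$. It is open in the affine space $1+\ell^2$. For $v\in\mathcal O$ set
\[
\Phi(z)=\Phi_v(z):=\sum_{n\ge1}\frac{v_n^2}{n^2-z}.
\]
This function has exactly one zero $z_j=z_j(v)$ in each interval $(j^2,(j+1)^2)$, and no other zero.

\begin{theo}\label{T3}
Let $g=(x,Y)\in\Sigma_k$ with $x\neq0$. Let $\pm i\alpha_1,\dots,\pm i\alpha_p$ be the nonzero eigenvalues of $Y$, with $\alpha_1\ge\dots\ge\alpha_p>0$. Then
\begin{equation}\label{dist}
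d(g)^2=\min_{v\in\mathcal O}\Big\{|x|^2\Big(1+2\sum_{n\ge1}(1-v_n)^2\Big)+4\pi\sum_{j=1}^p\alpha_j\sqrt{z_j(v)}\Big\}.
\end{equation}
The function in braces has exactly one critical point. It is the unique $v\in\mathcal O$ such that
\begin{equation}\label{crit}
\frac1{v_n}=1+\sum_{j=1}^p\frac{c_j}{z_j-n^2}\quad(n\ge1),\qquad
c_j=\frac{\pi\alpha_j}{|x|^2\sqrt{z_j}\,\Phi'(z_j)}.
\end{equation}
The shortest geodesics from $o$ to $g$ form a single orbit of the stabilizer of $g$ in $\mathrm O(k)$.
\end{theo}

Thus the distance is determined by the $2p$ numbers $z_j,c_j$. For $k=3$ the distance on $\Sigma_3$ was found, in another form, in \cite{MM17}.

\begin{theo}\label{T4}
Let $g_0=(x,Y)\in N_{k,2}$. Assume that $\ker Y=\R x$ and that the eigenvalues of $Y$ are simple. Then $g_0$ has a neighborhood $\mathcal N$ such that
\[
\Cut\cap\mathcal N=C_k\cap\mathcal N .
\]
Each point of $\mathcal N\setminus C_k$ is reached by a unique shortest geodesic, and $d^2$ is smooth there. Moreover, for every $k$ there is a non-empty open set of covectors $(\zeta,\Theta)$ for which $\tc=t_*$.
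\end{theo}

\begin{remark}
The points $g_0$ of Theorem \ref{T4} are dense in $\Sigma_k$ when $k$ is odd. They are dense in the center $\{x=0\}$ when $k$ is even.
\end{remark}

\subsection{Afterwords}

We have not settled the conjecture for all geodesics. The lower bound in Theorem \ref{T1}(2) concerns $\tj$ and not $\tc$. By Theorem \ref{T2} and Section \ref{s4}, it would suffice to prove that the explicit form $\Q$ of \eqref{forms} is positive definite on $\E_t^-$ for $t_*/2\le t<t_*$.

\section{Hermitian variations of a geodesic}\label{s3}

Fix a full geodesic and $t>0$. In this section $x$ and $Y$ without an argument stand for $x(t)$ and $Y(t)$.

Since $\zeta$ is a cyclic vector of $\Theta$, the eigenvalues $\theta_1<\dots<\theta_k=\|\Theta\|$ of the Hermitian matrix $U=-i\Theta$ are simple. We use the orthonormal eigenbasis of $\C^k$ in which
\[
u_j(s)=\zeta_j\,e^{2i\theta_j(s-t/2)},\qquad \zeta_j>0,
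\]
and call it the \emph{adapted basis}. The numbers $\zeta_j$ do not depend on $t$. In this basis let $(\sigma w)(s):=\overline{w(t-s)}$, so that $\sigma u=u$.

Put $\xi:=\frac12(u(0)+u(t))=\zeta+\Theta x$. We have $u(s)=\zeta+2\Theta x(s)$ and $\int_0^tx(s)u(s)^*ds=\frac12xx^*+Y$. Hence
\begin{equation}\label{gram}
\int_0^tuu^*\,ds=\xi x^*+2\Theta Y,\qquad 2[\Theta,Y]=x\wedge\xi .
\end{equation}
The second identity says that the first matrix is Hermitian.

\begin{lem}\label{L1}
In the adapted basis, $x$ is real and $iY$ is real symmetric. Moreover, $\gamma(t)\in C_k$ if and only if $\gamma(t)$ is not cyclic.
\end{lem}

\begin{proof}
From $\sigma u=u$ we see that $x$ is real and that $x(t-s)=x-\overline{x(s)}$. Hence the real part of $\int_0^tx(s)u(s)^*ds$ is $\frac12xx^*$, so $Y$ is purely imaginary.

For the second claim, suppose that $Yy=0$ and $y\perp x$. Then \eqref{gram} gives $\int_0^t|u^*y|^2=0$, and fullness gives $y=0$. So an eigenvector of $Y$ orthogonal to $x$ has a nonzero eigenvalue.
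\end{proof}

\begin{remark}
Let $f(s)=-s\cot s$, and suppose that no $t\theta_j$ is a pole of $f$. Then \eqref{gram}, together with a direct computation on the diagonal, gives
\[
iY_{jl}=\frac{x_jx_l}2\,\frac{f(t\theta_j)-f(t\theta_l)}{t\theta_j-t\theta_l},\qquad x_j=\zeta_j\frac{\sin t\theta_j}{\theta_j},
\]
with $f'(t\theta_j)$ in place of the quotient when $j=l$. So $t_*$ can be read off from the Loewner matrix of the function used in \cite{Li21}.
\end{remark}

We now allow complex variations. Set
\[
\W_t:=\Big\{w\in H_0^1([0,t];\C^k);\ \int_0^twu^*\,ds\ \mbox{ is Hermitian}\Big\},
\]
and extend $Q_t$ to $\W_t$ by using the real part of the Hermitian product. The variations in \eqref{Q} are the $\R^k$-valued elements of $\W_t$.

Let $E_t$ be the space of entire functions $r$ of exponential type at most $t$ which are real on $\R$ and satisfy $yr(y)\in L^2(\R)$. Define
\begin{equation}\label{forms}
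\begin{gathered}
q_\theta(r):=\int_\R y(y-\theta)\,r(y)^2\,dy,\qquad
\Q(r_1,\dots,r_k):=\sum_{j=1}^k\zeta_j^2\,q_{\theta_j}(r_j),\\
\E_t^\pm:=\{r\in E_t^k;\ r_j(\theta_l)=\pm r_l(\theta_j)\ \mbox{ for all }j,l\}.
\end{gathered}
\end{equation}
The spaces $\E_t^\pm$ increase with $t$, while $\Q$ does not depend on $t$.

By the Paley--Wiener theorem, the relation
\[
\int_0^tw_j(s)e^{-2iy(s-t/2)}\,ds=\zeta_j\big(a_j(y)+ib_j(y)\big)
\]
is a bijection between $w\in H_0^1([0,t];\C^k)$ and pairs $a,b\in E_t^k$. The $(j,l)$ entry of $\int wu^*$ is $\zeta_j\zeta_l(a_j+ib_j)(\theta_l)$. Together with Plancherel's theorem this gives
\begin{equation}\label{split}
w\in\W_t\iff a\in\E_t^+,\ b\in\E_t^-,\qquad\qquad Q_t(w)=\frac4\pi\big(\Q(a)+\Q(b)\big).
\end{equation}
Notice that $b=0$ exactly when $\sigma w=w$.

Every $r\in E_t$ has a unique sampling expansion with real $(c_n)\in\ell^2$, and this expansion diagonalizes $q_\theta$:
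\begin{equation}\label{diag}
r(y)=\frac{\sin ty}{y}\sum_{n\ne0}\frac{c_n}{n\pi-ty},\qquad
q_\theta(r)=\frac\pi t\sum_{n\ne0}\Big(1-\frac{t\theta}{n\pi}\Big)c_n^2 .
\end{equation}
The coefficients $1-t\theta/n\pi$ are the inverses of the resolvents in the expansion of $f$.

\begin{lem}\label{L2}
The kernel of $\Q$ on $\E_t^+$ corresponds to the functions $w(s)=iSx(s)$, where $S$ is real symmetric in the adapted basis, $Sx=0$ and $[S,Y]=0$. It is nontrivial if and only if $\gamma(t)\in C_k$.
\end{lem}

\begin{proof}
Let $w=\sigma w$ correspond to an element of the kernel. By \eqref{split}, $w$ is in the kernel of $Q_t$ on $\W_t$. The Lagrange multiplier rule gives
\begin{equation}\label{jac}
\ddot w-2\Theta\dot w=\Xi u,\qquad \Xi^*=-\Xi .
\end{equation}
Apply $\sigma$ and use the linear independence of the $u_j$. We find that $\Xi$ is real, so its diagonal vanishes. As the $\theta_j$ are distinct, $\Xi=-2[S_0,U]$ for some real symmetric $S_0$.

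The function $iS_0x(s)$ also solves \eqref{jac}. Hence $\dot w=(iS_0+D)u$ with $D$ diagonal. Since $\sigma\dot w=-\dot w$, the matrix $D$ is purely imaginary. Therefore $w(s)=iSx(s)$ with $S$ real symmetric.

The condition $w(t)=0$ means $Sx=0$. In that case $\int wu^*=iSY$, which is Hermitian if and only if $[S,Y]=0$. Conversely, for such an $S$ the function $iSx(s)$ is $\sigma$-invariant, belongs to $\W_t$ and solves \eqref{jac}. So it lies in the kernel.

If $\gamma(t)$ is cyclic, then every such $S$ vanishes. Otherwise Lemma \ref{L1} provides an eigenvector $y$ of $iY$ which is real in the adapted basis and orthogonal to $x$. We may then take $S=yy^T$.
\end{proof}

\begin{prop}\label{P1}
We have $\pi\le t_*\|\Theta\|\le k\pi$ and $\gamma(t_*)\in C_k$. The form $\Q$ is positive definite on $\E_t^+$ for $t<t_*$, and takes negative values on $\E_t^+$ for $t>t_*$.
\end{prop}

\begin{proof}
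Let $\lambda(t)$ be the infimum of $\Q(r)$ over $r\in\E_t^+$ with $\sum\int r_j^2=1$. By Rellich's theorem applied to $w$, the infimum is attained and $\lambda$ is right continuous. Clearly $\lambda$ is nonincreasing.

It is also left continuous. Indeed, let $r\in\E_t^+$. As $\kappa\uparrow1$, the functions $r(\kappa\,\cdot)\in E_{\kappa t}^k$ converge to $r$ in the $H^1$ norm of $w$. We restore the conditions at the nodes by adding small multiples of fixed functions in $E_{t/2}$ that take the value $1$ at one $\theta_l$ and $0$ at the others.

By \eqref{diag}, $\lambda(t)>0$ when $t\|\Theta\|<\pi$. When $t\|\Theta\|>k\pi$, the form $q_{\theta_k}$ is negative definite on a $k$-dimensional subspace of $E_t$. This subspace contains some $r\ne0$ vanishing at $\theta_1,\dots,\theta_{k-1}$. Then $(0,\dots,0,r)\in\E_t^+$, so $\lambda(t)<0$.

Thus $\lambda$ has a first zero $t_0$, and $\pi\le t_0\|\Theta\|\le k\pi$. By Lemma \ref{L2}, $t_0=t_*$ and $\gamma(t_*)\in C_k$.

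Finally, suppose that $\lambda(t)=0$ for some $t>t_*$. A nonzero kernel element for $t_*$ would then be a kernel element for $t$. The corresponding $w$ would vanish near the ends of $[0,t]$. It is real-analytic by Lemma \ref{L2}, so this is impossible.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

Assertion (1) is part of Proposition \ref{P1}.

At time $t_*$, let $y$ be an eigenvector as in (II). In the standard basis, $Z=i(yy^*-\bar yy^T)$ is a nonzero real skew-symmetric matrix. It commutes with $Y(t_*)$ and annihilates $x(t_*)$. The rotations $e^{\varepsilon Z}$ therefore fix $\gamma(t_*)$, and $Zx(s)$ is a nonzero element of the kernel of \eqref{Q}. So $\tj\le t_*$.

By \eqref{split} and Proposition \ref{P1}, a time $t<t_*$ is not conjugate if $\Q$ is positive definite on $\E_t^-$. We check this in two situations.

\subsection{The case $t<t_*/2$}

Let $0\neq b\in\E_t^-$ and set
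\[
a_j(y):=\sin\big(t(y-\theta_j)\big)\,b_j(y).
\]
Then $a_j\in E_{2t}$. Both factors of $a_j(\theta_l)$ change sign when $j$ and $l$ are exchanged, so $0\ne a\in\E_{2t}^+$. Moreover
\[
q_{\theta_j}(a_j)=\frac12q_{\theta_j}(b_j)-\frac12\int_\R yb_j(y)\cdot(y-\theta_j)b_j(y)\,\cos\big(2t(y-\theta_j)\big)\,dy .
\]
The functions $yb_j$ and $(y-\theta_j)b_j$ lie in $L^2$ and have spectrum in $[-t,t]$. The Fourier transform of their product is thus continuous and supported in $[-2t,2t]$, so it vanishes at $\pm2t$. Hence the last integral is zero. Since $2t<t_*$, we conclude that
\[
\Q(b)=2\Q(a)>0.
\]
This proves (2).

\subsection{The case $t\|\Theta\|<\vartheta_1$}

An element $b\in\E_t^-$ satisfies $b_j(\theta_j)=0$. It therefore suffices to show that $q_\theta$ is positive definite on $\{r\in E_t;\ r(\theta)=0\}$ when $s=t|\theta|<\vartheta_1$. By symmetry we may assume $\theta\ge0$, and we use \eqref{diag}.

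If $s<\pi$, all the coefficients are positive. If $s=\pi$, the only coefficient which is not positive is that of $c_1^2$, and $r(\theta)=0$ means $c_1=0$.

If $\pi<s<\vartheta_1$, exactly one coefficient is negative and none is zero. The condition $r(\theta)=0$ says that $r$ is $q_\theta$-orthogonal to the element $r^0$ with coefficients $c_n=n\pi(n\pi-s)^{-2}$. We have
\[
\frac t\pi\,q_\theta(r^0)=\sum_{n\ne0}\frac{n\pi}{(n\pi-s)^3}=\frac{f''(s)}2=\frac{1-s\cot s}{\sin^2s}<0 .
\]
Hence $q_\theta$ is positive definite on the orthogonal complement of $r^0$. This proves (3). \qed

\section{Proof of Theorem \ref{T2}}\label{s5}

Write $k=2p$ or $k=2p+1$. Fix an orthonormal basis $e_1,e_1',\dots,e_p,e_p'$ of $\R^k$, completed by $e_0$ if $k$ is odd. All terms with index $0$ are to be omitted when $k$ is even.

Up to $\mathrm O(k)$, a full geodesic on $[0,1]$ has exactly one control of the form
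\[
u_\m(s)=\rho_0e_0+\sum_{j=1}^p\rho_j\big(\cos(\omega_j(2s-1))\,e_j+\sin(\omega_j(2s-1))\,e_j'\big).
\]
The \emph{parameter} $\m=(\omega,\rho)$ ranges over the open cone $\mathcal P\subset\R^k$ given by $0<\omega_1<\dots<\omega_p$ and $\rho_j>0$. The same geodesic taken on $[0,t]$ and rescaled to $[0,1]$ has parameter $t\m$.

\begin{lem}\label{L3}
Suppose that the endpoint of $u_{\m_0}$ has $p$ distinct pairs of nonzero eigenvalues. For $\m$ near $\m_0$ there are smooth maps $O(\m)\in\mathrm O(k)$ and $\F(\m)=(\alpha_j,x_j)\in\R^k$ such that $O(\m)$ preserves $\mathrm{span}\{e_j\}$ and the control $O(\m)u_\m$ has endpoint
\begin{equation}\label{nf}
\Big(\sum_{j=0}^p x_je_j,\ \sum_{j=1}^p\alpha_j\,e_j\wedge e_j'\Big),\qquad \alpha_1>\dots>\alpha_p>0 .
\end{equation}
If $\dot\m\ne0$ and $d\F(\dot\m)=0$, the corresponding variation $w$ of $x(\cdot)$ is a nonzero element of the kernel of \eqref{Q} for $t=1$.
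\end{lem}

\begin{proof}
Let $J$ be the reflection which fixes the $e_j$ and reverses the $e_j'$. Since $u_\m(1-s)=Ju_\m(s)$, the endpoint satisfies $Jx=x$ and $JYJ=-Y$. So $Y$ is determined by a $(k-p)\times p$ block. The singular values of this block are simple and positive, so its singular value decomposition can be chosen smoothly. This gives \eqref{nf}.

By (IV), $w$ lies in the kernel. If $w=0$, then the function
\[
\langle u_\m(s),u_\m(0)\rangle=\rho_0^2+\sum_j\rho_j^2\cos2\omega_js
\]
has zero derivative along $\dot\m$. This forces $\dot\m=0$.
\end{proof}

The $\mathrm O(k)$-orbit of \eqref{nf} is determined by the $\alpha_j$ and the $|x_j|$, and these are invariants of the orbit. The point \eqref{nf} belongs to $C_k$ if and only if $x_j=0$ for some $j\ge1$. The cyclic orbits are parametrized by the convex open set
\[
\mathcal R:=\{\alpha_1>\dots>\alpha_p>0,\ x_j>0\mbox{ for all }j\}\subset\R^k .
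\]

Suppose first that $\Cut=C_k$. By Theorem \ref{T1}(1) and (II), a geodesic which is not a line has a cut point. This point lies in $C_k$, so $\tc=t_*$. Then $\tc\le\tj\le t_*$ gives $\tj=t_*$, in every rank $k'\le k$.

Conversely, assume that $\tj=t_*$ for all full geodesics of the ranks considered. By (III), it suffices to show that $\tc=t_*$ for the full geodesics of each of these ranks; we denote the rank again by $k$. Let
\[
\D:=\{\m\in\mathcal P;\ t_*>1\}.
\]
By Theorem \ref{T1}(1), $\D$ contains the convex set $\mathcal P\cap\{\omega_p<\pi\}$. It is stable under $\m\mapsto t\m$ for $0<t\le1$, so it is connected. It is open, because of Theorem \ref{T1}(1) for small times and because cyclicity is an open condition.

Let $\F:\D\to\mathcal R$ assign to $\m$ the orbit of its endpoint. By Lemma \ref{L3} and our assumption, $\F$ is a local diffeomorphism.

We claim that $\F$ is proper. Let $\F(\m_n)$ converge in $\mathcal R$. Theorem \ref{T1}(1) bounds the frequencies by $k\pi$. The trace of the first identity in \eqref{gram}, together with $|\xi|\le|\zeta|$, then bounds the amplitudes. So a subsequence converges to some $\m$. The limit geodesic has a cyclic endpoint, hence it is full, $\m\in\mathcal P$, and $t_*(\m)\ne1$.

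If $t_*(\m)<1$, then $\Q$ takes a negative value on $\E_1^+$. Correcting the values at the nodes as in the proof of Proposition \ref{P1}, we see that the same is true for $\m_n$ with $n$ large. This contradicts $\m_n\in\D$. Hence $\m\in\D$, which proves the claim.

Thus $\F$ is a covering of the simply connected set $\mathcal R$ by the connected set $\D$, and so it is a bijection. A shortest geodesic to a cyclic point is full, and by (II) its parameter lies in $\D$. By injectivity, every geodesic with parameter in $\D$ is shortest. Therefore $\tc=t_*$. \qed

\section{Proof of Theorem \ref{T3}}\label{s6}

\subsection{Reduction to the component along $x$}\label{s61}

Let $\hat u(n)$ be the Fourier coefficients of a control on $[0,1]$, so that $\hat u(0)=x$. Termwise integration gives
\[
Y=\sum_{n\ne0}\frac{(\hat u(n)-x)(\hat u(n)-x)^*}{2\pi in},
\]
where the terms $\pm n$ are summed together. Write
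\[
\hat u(n)=(1-v_n)x+\eta_n,\qquad \eta_n\perp x,\quad v_{-n}=\bar v_n,\quad \eta_{-n}=\bar\eta_n .
\]
Since $Yx=0$, the control reaches $g$ if and only if
\begin{equation}\label{constr}
\sum_{n\ne0}\frac{\bar v_n\eta_n}n=0,\qquad \sum_{n\ne0}\frac{\eta_n\eta_n^*}n=2\pi iY .
\end{equation}
Its energy is $|x|^2\big(1+2\sum_{n\ge1}|1-v_n|^2\big)+\sum_{n\neq0}|\eta_n|^2$.

Let $H_v$ be the orthogonal complement of $(v_n/n)_{n\neq0}$ in $\ell^2(\Z\setminus\{0\})$. Let $A$ be the compression to $H_v$ of multiplication by $1/n$. Its positive eigenvalues $1/\nu_1\ge1/\nu_2\ge\cdots$ depend only on the $|v_n|$.

Suppose that no $v_n$ vanishes. An eigenvector for $1/\nu$ is then proportional to $(v_n/(\nu-n))_n$, and this vector belongs to $H_v$ if and only if $\Phi_{|v|}(\nu^2)=0$. So in this case the positive eigenvalues are simple and $\nu_j=\sqrt{z_j(|v|)}$.

\begin{lem}\label{L4}
For fixed $v$, the minimum of $\sum|\eta_n|^2$ under \eqref{constr} is $4\pi\sum_{j\le p}\alpha_j\nu_j$. If the $\nu_j$ are distinct, the minimizers form one orbit of the stabilizer of $g$.
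\end{lem}

\begin{proof}
Choose orthonormal vectors $y_j$ with $iYy_j=\alpha_jy_j$, and put
\[
\varphi_j:=(2\pi\alpha_j)^{-1/2}(y_j^*\eta_n)_n\in H_v .
\]
By \eqref{constr}, $\langle A\varphi_j,\varphi_l\rangle=\delta_{jl}$. Let $L_m$ be the span of $\varphi_1,\dots,\varphi_m$, and let $A_{L_m}>0$ be the compression of $A$ to $L_m$. The min-max principle gives
\begin{equation}\label{fan}
\sum_{j\le m}\|\varphi_j\|^2=\mathrm{tr}\,A_{L_m}^{-1}\ge\nu_1+\dots+\nu_m .
\end{equation}
The components of $\eta$ along $\bar y_j$ have the same norm as those along $y_j$. By Abel summation,
\[
\sum|\eta_n|^2\ge4\pi\sum_j\alpha_j\|\varphi_j\|^2\ge4\pi\sum_j\alpha_j\nu_j .
\]

Equality is attained as follows. Take the $\varphi_j$ to be orthogonal eigenvectors for the $1/\nu_j$, and let $\eta$ have no component in $\ker Y$. The components along $\bar y_j$ are then eigenvectors for $-1/\nu_j$, so \eqref{constr} holds.

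Now assume that the $\nu_j$ are distinct and that equality holds. Then $\eta$ has no component in $\ker Y$. Moreover, $L_m$ is spanned by the first $m$ eigenvectors whenever $\alpha_m>\alpha_{m+1}$, where $\alpha_{p+1}=0$. This determines the $\varphi_j$ up to a unitary matrix commuting with $\mathrm{diag}(\alpha_j)$. Such a matrix is induced by a rotation fixing $g$.
\end{proof}

Consequently $d(g)^2$ is the minimum, over complex $v$, of
\[
I(v):=|x|^2\Big(1+2\sum_{n\ge1}|1-v_n|^2\Big)+4\pi\sum_{j\le p}\alpha_j\nu_j .
\]
The minimum is attained because shortest curves exist. We have
\begin{equation}\label{phase}
I(v)=I(|v|)+4|x|^2\sum_{n\ge1}(|v_n|-\Re v_n),
\end{equation}
so a minimizer satisfies $v_n\ge0$.

Suppose that $v_n=0$ for some $n$, and replace $v_{\pm n}$ by $\varepsilon\in\R$. Project a subspace which is optimal in \eqref{fan} onto the perturbed $H_v$. This bounds $\nu_1+\dots+\nu_m$ from above by a smooth function of $\varepsilon$, with equality at $\varepsilon=0$. Since $\nu_1+\dots+\nu_m$ is even in $\varepsilon$, it increases by at most $O(\varepsilon^2)$. By Abel summation the same holds for $\sum\alpha_j\nu_j$. On the other hand, $(1-\varepsilon)^2$ decreases to first order, which contradicts minimality.

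Hence every minimizer lies in $\mathcal O$, and \eqref{dist} follows. By Lemma \ref{L4}, it remains to study the critical points in $\mathcal O$ of
\[
F(v):=\frac12\sum_{n\ge1}(1-v_n)^2+\sum_{j\ge1}\beta_j\sqrt{z_j(v)},
\]
where $\beta_j=\pi\alpha_j/|x|^2$ for $j\le p$ and $\beta_j=0$ for $j>p$. Indeed, $I=|x|^2(1+4F)$ on $\mathcal O$.

\subsection{Every critical point is a nondegenerate local minimum}

For $v\in\mathcal O$ set
\[
\psi_l:=\Big(\frac{v_n}{n^2-z_l}\Big)_{n\ge1},\qquad
V(z):=\sum_{n\ge1}\frac{v_n}{n^2-z},\qquad
L_{jl}:=\sum_{n\ge1}\frac{v_n}{(n^2-z_j)(n^2-z_l)} .
\]
Thus $L$ is the Loewner matrix of $V$ at the zeros of $\Phi$.

The $\psi_l$ are orthogonal in $\ell^2$, and $\|\psi_l\|^2=\Phi'(z_l)$. They are also complete. To see this, note that $\sum v_n^2=\infty$, so the Nevanlinna representation of $-1/\Phi$ has no linear term. Therefore
\[
(-1/\Phi)'(z)=\sum_l\frac1{\Phi'(z_l)(z_l-z)^2}.
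\]
At $z=n^2$ the left-hand side equals $v_n^{-2}$, and we obtain Parseval's identity for the $n$-th coordinate vector.

Implicit differentiation gives $\nabla z_j=-2\psi_j/\Phi'(z_j)$. Put $\kappa_j:=\beta_j/\sqrt{z_j}$. Then $v$ is critical if and only if
\begin{equation}\label{crit2}
v-1=\sum_{j\le p}\frac{\kappa_j}{\Phi'(z_j)}\,\psi_j ,
\end{equation}
which is \eqref{crit}. Since $\Phi(z_l)=0$, we have $\langle v-1,\psi_l\rangle=-V(z_l)$. So at a critical point $V(z_l)=-\kappa_l$ for all $l$. The sequence $(\kappa_l)$ is nonincreasing, and it follows that
\begin{equation}\label{sign}
L_{jl}\ge0\qquad\mbox{for all }j,l .
\end{equation}

\begin{prop}\label{P2}
At every critical point $v$ of $F$, we have $F''(v)\ge(2\sup_nv_n)^{-1}\,\mathrm{Id}$ on $\ell^2$.
\end{prop}

\begin{proof}
\emph{Step 1: the Hessian.} For a small finitely supported sequence $\delta$, set
\[
R(z):=\prod_l\frac{z-z_l-\delta_l}{z-z_l},\qquad v_n(\delta):=v_n\sqrt{R(n^2)} .
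\]
Expanding $R$ in partial fractions and using $\Phi(z_l)=0$, we find $\Phi_{v(\delta)}=R\,\Phi$. The zeros of this function are the $z_l+\delta_l$. At $\delta=0$, the derivative of this family in the direction $\delta$ is $\dot v=-\frac12\sum\delta_l\psi_l$.

Along the family we have $\partial F/\partial\delta_j=\frac12(V(z_j)+\beta_j/\sqrt{z_j})$, where $V$ and $z_j$ are those of $v(\delta)$. Differentiate once more at the critical point and use $V(z_j)=-\kappa_j$. We get
\begin{equation}\label{hess}
4F''(v)[\dot v,\dot v]=2\sum_jD_j\delta_j^2-\sum_{j,l}L_{jl}\delta_j\delta_l,\qquad
4\|\dot v\|^2=\sum_j\Phi'(z_j)\delta_j^2,
\end{equation}
where
\[
D_j:=V'(z_j)+\frac{V(z_j)}{2z_j}=\sum_n\frac{v_n\,(n^2+z_j)}{2z_j\,(n^2-z_j)^2}.
\]

\emph{Step 2: a positive test vector.} Define
\[
h_j:=\frac1{\Phi'(z_j)}\sum_n\frac{v_n^3\,(n^2+z_j)}{2n^2\,(n^2-z_j)^2}>0 .
\]
We claim that
\begin{equation}\label{sumrule}
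\sum_lL_{jl}h_l=\frac32\Phi'(z_j)-\frac12V(z_j)^2-\frac{\Phi(0)}{4z_j}.
\end{equation}

For a bounded sequence $a$, write $a^\sharp_n:=\sum_{m\ne n}a_m/(m^2-n^2)$. This is $O(n^{-1}\log(n+1))$. For bounded $a$ and $b$, partial fractions give
\begin{equation}\label{prod}
\sum_n\frac{a_n}{n^2-z}\cdot\sum_n\frac{b_n}{n^2-z}=\sum_n\frac{a_nb_n}{(n^2-z)^2}+\sum_n\frac{a_nb_n^\sharp+b_na_n^\sharp}{n^2-z},
\end{equation}
all the series being absolutely convergent. Consider the $\ell^2$ sequence
\[
\varpi_n:=-(v^2)^\sharp_n-v_nv^\sharp_n-\frac{v_n^2}{2n^2}.
\]
Apply \eqref{prod} with $(a,b)=(v,v^2)$ at $z=z_l$, where its left-hand side vanishes. This gives $\langle\varpi,\psi_l\rangle=\Phi'(z_l)h_l$. By completeness $\varpi=\sum h_l\psi_l$, and therefore
\[
\sum_lL_{jl}h_l=\sum_n\frac{\varpi_n}{n^2-z_j}.
\]

We compute the three terms of this sum at $z=z_j$. First, since $\Phi(z)=0$,
\begin{equation}\label{zero}
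\sum_n\frac{v_n^2}{n^2(n^2-z)}=-\frac{\Phi(0)}z .
\end{equation}
Next, \eqref{prod} with $a=b=v$ gives
\[
\sum_n\frac{v_nv_n^\sharp}{n^2-z}=\frac{V(z)^2-\Phi'(z)}2 .
\]
Finally, we use the identity $\sum_{m\ge1,\,m\ne n}(m^2-n^2)^{-1}=3/(4n^2)$. Then \eqref{prod} with $(a,b)=(1,v^2)$, together with \eqref{zero}, gives
\[
\sum_n\frac{(v^2)_n^\sharp}{n^2-z}=-\Phi'(z)+\frac{3\Phi(0)}{4z}.
\]
These three formulas yield \eqref{sumrule}.

\emph{Step 3: Schur's test.} By the Cauchy--Schwarz inequality and $n^2+z_j\ge2n\sqrt{z_j}$,
\[
D_j\cdot\Phi'(z_j)h_j\ge\Big(\sum_n\frac{v_n^2\,(n^2+z_j)}{2n\sqrt{z_j}\,(n^2-z_j)^2}\Big)^2\ge\Phi'(z_j)^2 .
\]
By \eqref{zero} we also have
\[
\Phi'(z_j)h_j\le\Big(\sup_nv_n\Big)\Big(\Phi'(z_j)+\frac{\Phi(0)}{2z_j}\Big).
\]
Combining these two bounds with \eqref{sumrule}, we obtain
\[
2D_jh_j-\sum_lL_{jl}h_l\ge\frac12\Big(\Phi'(z_j)+\frac{\Phi(0)}{2z_j}\Big)\ge\frac{\Phi'(z_j)h_j}{2\sup_nv_n}.
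\]
By \eqref{sign} and $2\delta_j\delta_l\le\delta_j^2h_l/h_j+\delta_l^2h_j/h_l$,
\[
\sum_{j,l}L_{jl}\delta_j\delta_l\le\sum_j\frac{\delta_j^2}{h_j}\sum_lL_{jl}h_l .
\]
Now \eqref{hess} proves the proposition for finite combinations of the $\psi_l$. The general case follows by density.
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}

Replace $\beta$ by $\tau\beta$ with $0\le\tau\le1$. Let $\mathcal K$ be the set of pairs $(\tau,v)$ such that $v\in\mathcal O$ is critical. We claim that $\mathcal K$ is compact. The constants below depend only on $\beta$.

Let $(\tau,v)\in\mathcal K$. By \eqref{crit}, $v_n\ge1$ for $n>p$. Hence $\Phi'(z_j)\ge(p+1)^{-4}$ for $j\le p$. By \eqref{crit2} we get $\|v-1\|\le C$, and then $|v_n-1|\le Cn^{-2}$ for $n\ge p+2$.

It remains to bound $v$ from below. Suppose that $\inf_nv_n<1$. The infimum is then attained at some $m\le p$. If $m\ge2$, then
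\[
\sum_{n\ne m}\frac{v_n(v_n-v_m)}{(n^2-z_{m-1})(n^2-z_m)}=-v_mL_{m-1,m}\le0 .
\]
All the terms on the left are nonnegative, and those with $n>p$ are positive. This is a contradiction, so $m=1$. Then
\[
\frac{1-v_1}{(p+1)^2}\le\sum_{n\ge2}\frac{v_n(v_n-v_1)}{n^2-z_1}=-v_1V(z_1)=v_1\kappa_1\le v_1\beta_1 ,
\]
so $v_1\ge(1+(p+1)^2\beta_1)^{-1}$. The claim follows.

By Proposition \ref{P2} and the implicit function theorem, the projection $\mathcal K\to[0,1]$ is a local homeomorphism. Since $\mathcal K$ is compact, it is a finite covering. For $\tau=0$ the only critical point is $v\equiv1$. Hence there is exactly one critical point for $\tau=1$. Together with Subsection \ref{s61}, this proves the theorem. \qed

\section{Application: proof of Theorem \ref{T4}}\label{s7}

We use the notations of Section \ref{s5}. There are two cases: $k=2p$ and $x=0$, or $k=2p+1$ and $x\ne0$.

\emph{Step 1: the shortest geodesics.} For $g$ near $g_0$, the first component of $g$ and the range of its second component span $\R^k$. So every geodesic to $g$ is full.

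The shortest geodesics to $g_0$ all have the same parameter $\m_0$. If $x\ne0$, this follows from Theorem \ref{T3}. If $x=0$, the proof of Lemma \ref{L4} applies with $H_v$ replaced by all of $\ell^2(\Z\setminus\{0\})$, so that $\nu_j=j$. It gives Brockett's geodesic, with $\omega_j=j\pi$ and $\rho_j^2=4\pi j\alpha_j$.

By (II) and Theorem \ref{T1}(1), the frequencies of a shortest full geodesic on $[0,1]$ are at most $k\pi$. Limits of shortest geodesics are shortest. So, by compactness, the parameters of the shortest geodesics to $g$ tend to $\m_0$ as $g\to g_0$.

Let $\F$ be the map of Lemma \ref{L3} near $\m_0$. After a rotation we may assume that $g_0$ is the point \eqref{nf} for $\m_0$. At this point $x_1=\dots=x_p=0$.

\emph{Step 2: $d\F(\m_0)$ is invertible.} Suppose that $d\F(\dot\m)=0$.

Assume first that $x=0$. The endpoint of $u_\m$ has first component $\sum\rho_j\omega_j^{-1}\sin\omega_j\,e_j$. Since $\omega_j=j\pi$ at $\m_0$, we get $\dot\omega=0$. For these frequencies $\alpha_j=\rho_j^2/(4\omega_j)$, so $\dot\rho=0$ as well.

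Assume now that $x\ne0$. Put $\m_\varepsilon=\m_0+\varepsilon\dot\m$ and $u^\varepsilon=O(\m_\varepsilon)u_{\m_\varepsilon}$. The endpoint of $u^\varepsilon$ is $g_0+O(\varepsilon^2)$. By (III) there are controls $\tilde u^\varepsilon=u^\varepsilon+O(\varepsilon^2)$ with endpoint exactly $g_0$.

The excess energy of $\tilde u^\varepsilon$ over $u^0$ equals the integral in \eqref{Q} evaluated at $\tilde x^\varepsilon(\cdot)-x^0(\cdot)=\varepsilon w+O(\varepsilon^2)$. Since $Q_1(w)=0$ by (IV), this excess is $O(\varepsilon^3)$.

On the other hand, let $v^*$ be the minimizer in \eqref{dist}. Proposition \ref{P2} and \eqref{phase} give
\[
I(v)\ge d(g_0)^2+c\,\|v-v^*\|^2
\]
for complex $v$ near $v^*$, with $c>0$. Hence $\langle\tilde u^\varepsilon-u^0,x\rangle=O(\varepsilon^{3/2})$ in $L^2$. It follows that the function
\begin{equation}\label{u0}
\Big\langle u_\m(s),\int_0^1u_\m\Big\rangle=\rho_0^2+\sum_{j=1}^p\rho_j^2\,\frac{\sin\omega_j}{\omega_j}\cos(\omega_j(2s-1))
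\end{equation}
has zero derivative along $\dot\m$. This implies $\dot\m=0$, provided that no $\sin\omega_j$ vanishes at $\m_0$.

To check this last point, take the Fourier coefficients of \eqref{u0} at $\m_0$. For large $n$,
\[
|x|^2(1-v_n^*)=\sum_{j=1}^p\frac{\rho_j^2\sin^2\omega_j}{\omega_j^2-n^2\pi^2}.
\]
By \eqref{crit}, the left-hand side is a rational function of $n^2$ of degree exactly $p$. So none of the $p$ terms on the right vanishes.

\emph{Step 3: the choice of signs.} Let $\ell(\alpha_j,x_j)$ be the energy of the geodesic with parameter $\F^{-1}(\alpha_j,x_j)$. This is a smooth function near $\F(\m_0)$.

Integration by parts shows that the first variation of the energy at a geodesic is $2\langle\xi,\delta x\rangle-2\,\mathrm{tr}(\Theta^T\delta Y)$. So $\partial\ell/\partial x_j=2\langle\xi,e_j\rangle$, where $\xi$ refers to the control $O(\m)u_\m$.

We claim that this derivative is nonzero at $\m_0$ for each $j\ge1$. Recall that $\xi\in\mathrm{span}\{e_l\}$. If $\langle\xi,e_j\rangle=0$, the plane $\Pi=\mathrm{span}\{e_j,e_j'\}$ is orthogonal to both $x$ and $\xi$. By \eqref{gram}, $[\Theta,Y]$ vanishes on $\Pi$. The eigenvalues of $Y$ are simple, so $\Pi$ is invariant under $\Theta$. It is then orthogonal to $\zeta=\xi-\Theta x$, and hence to all the values of $u$. This contradicts fullness.

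Composing $O(\m)$ with the sign changes $(e_j,e_j')\mapsto(-e_j,-e_j')$ if necessary, we may assume that $\partial\ell/\partial x_j<0$ for $1\le j\le p$. We may also assume that $x_0>0$ if $k$ is odd.

Choose a neighborhood $\mathcal U$ of $\m_0$ which $\F$ maps diffeomorphically onto a box centered at $\F(\m_0)$, and on which these inequalities hold. By Step 1, $g_0$ has an $\mathrm O(k)$-invariant open neighborhood $\mathcal N$ such that all shortest geodesics to points of $\mathcal N$ have their parameter in $\mathcal U$.

The parameters in $\mathcal U$ which reach the orbit of a given $g\in\mathcal N$ differ only by the signs of $x_1,\dots,x_p$. By the monotonicity of $\ell$, we conclude:
\begin{quote}
$(*)$ A geodesic with parameter $\m\in\mathcal U$ and endpoint in $\mathcal N$ is shortest if and only if $x_j(\m)\ge0$ for all $j$.
\end{quote}
In particular, $d(g)^2=\ell(\alpha_j,|x_j|)$ on $\mathcal N$.

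\emph{Step 4: conclusion.} Let $g\in\mathcal N\setminus C_k$. Then all the $|x_j|$ are positive, so $d^2$ is smooth near $g$. All shortest geodesics to $g$ have the same parameter $\m$. Since $g$ is cyclic, its stabilizer is trivial, so there is only one such geodesic. By $(*)$, the parameter $(1+\varepsilon)\m$ also gives a shortest geodesic for small $\varepsilon>0$. Hence $g\notin\Cut$. With (II), this proves $\Cut\cap\mathcal N=C_k\cap\mathcal N$.

Finally, fix a small $\varepsilon>0$. By (II) and $(*)$, all the $x_j$ are positive at $(1-\varepsilon)\m_0$, and some $x_j$ is negative at $(1+\varepsilon)\m_0$. Both properties persist when $\m_0$ is replaced by a nearby $\m$. The cut time of such an $\m$ lies in $[1-\varepsilon,1+\varepsilon]$. Its cut point thus lies in $\mathcal N$, and hence in $C_k$. So $\tc=t_*$ for all $\m$ near $\m_0$. \qed

\end{document}
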